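\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Prob}{\mathscr{P}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof that planar Earthmover does not embed into $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the Earthmover metric over
the grid $\{0,1,\ldots,n\}^2$ requires distortion $\Omega(\log n)$ in
$L_1$. This contains the $\Omega(\sqrt{\log n})$ theorem of Naor and
Schechtman, and recovers its sharp form, due to Gartland and
Ostrovskii. The proof consists of differentiating a Bernstein
polynomial and estimating one second moment.
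\end{abstract}

\section{Introduction}

Let $(X,d_X)$ be a finite metric space and let $\Prob_X$ be the set of
probability measures on it. The Earthmover (or transportation cost)
distance between $\mu,\nu\in\Prob_X$ is
$$
\tau(\mu,\nu)=\min_\pi\sum_{x,y\in X}\pi(x,y)\,d_X(x,y),
$$
where $\pi$ ranges over the couplings of $\mu$ and $\nu$, that is, the
probability measures on $X\times X$ with marginals $\mu$ and $\nu$.
When $X$ is a planar grid, $\tau$ is a standard way of comparing
images~\cite{RTG00}, and an embedding into $L_1$ makes the nearest
neighbor algorithms for $L_1$ available for image search. The quality
of an embedding $F$ is measured by its {\em distortion}
$\|F\|_{\Lip}\cdot\|F^{-1}\|_{\Lip}$, where $\|\cdot\|_{\Lip}$ is the
Lipschitz constant. We write $c_1(Y)$ for the infimum of the
distortions of embeddings of a metric space $Y$ into $L_1=L_1[0,1]$.

For the grid $\{0,1,\ldots,n\}^2$ with the Euclidean metric, distortion
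$O(\log n)$ is achievable by the work of Charikar~\cite{Cha02} and of
Indyk and Thaper~\cite{IT03}. Naor and Schechtman~\cite{NS07} proved
the lower bound $\Omega(\sqrt{\log n})$, and Gartland and
Ostrovskii~\cite{GO26} recently raised it to $\Omega(\log n)$. Our
purpose is to give a simpler proof of these two results, in the
following form.

\begin{theorem}\label{thm:main}
For every integer $n\ge1$,
$\ c_1\left(\Prob_{\{0,1,\ldots,n\}^2},\tau\right)\ge
\frac1{16}\lfloor\log_2(n+1)\rfloor$.
\end{theorem}

The earlier proofs have two steps. The first replaces the embedding by
a linear one. In~\cite{NS07} this rests on Ribe's theorem and local
reflexivity, and that reduction is used again
in~\cite{BGS23,GO26,GORY26}. The second step rules out linear
embeddings. Following Kislyakov~\cite{Kis75}, Naor and Schechtman do
this with absolutely summing operators, Pietsch factorization, the
Sobolev embedding and the Fourier transform. Baudier, Gartland and
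Schlumprecht~\cite{BGS23} removed the factorization theorem. Gartland
and Ostrovskii replaced all of the operator theory by a multiscale
Sobolev inequality for a family of cross-shaped measures. They prove it
by reducing to connected sets with connected complement, and then using
the planar geometry of such sets.

We keep the two steps and give each a direct proof. For the first we
differentiate the Bernstein polynomials of the embedding. For the
second we use measures with values $\pm1$ on a randomly shifted
sublattice. Their Sobolev inequality follows from a second moment bound
that holds for every subset of the grid, regardless of its shape. No
Banach space theory, differentiability theorem, Fourier analysis,
isoperimetric theorem or planar topology is needed.

Several of the ideas are borrowed. Linearizing a map into $L_1$ by
keeping its derivatives at all points at once is due to Johnson, Maurey
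and Schechtman~\cite{JMS09}, and was applied to the Earthmover metric by
Giladi, Naor and Schechtman~\cite{GNS12}. Lemma~\ref{lem:linear}
combines this idea with Bernstein's classical proof of the Weierstrass
theorem. The plan of the second step, namely to test signed sums of
local measures at each scale and to bound the sum over all scales by a
single perimeter, is that of~\cite{GO26}; independent random signs
appear in~\cite{GORY26} for dimensions three and higher. Such
inequalities are discrete relatives of the refinements of the Sobolev
embedding due to Bourgain, Kolyada, and Pe{\l}czy\'nski and
Wojciechowski (see~\cite{PW93}). Multiplying a bound along rows by a
bound along columns is the Loomis--Whitney and Gagliardo--Nirenberg
device, which is also used in~\cite{NS07}. It appears together with
random shifts in recent work on the planar lamplighter
group~\cite{ACCNNW26}, and randomly shifted grids underlie the upper
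bound of~\cite{IT03}.

\section{Preliminaries and notation}

We regard signed measures on $X$ as vectors in $\R^X$, so that
$\Prob_X$ is a simplex, and we let $\M$ be the space of signed measures
of total mass $0$. For $\sigma\in\M$ and a scalar or vector valued
function $f$ on $X$, put
$\langle\sigma,f\rangle=\sum_{x\in X}\sigma(x)f(x)$. Define
$$
\|\sigma\|_\tau=\sup\left\{\langle\sigma,f\rangle:\ f:X\to\R,\
\|f\|_{\Lip}\le1\right\}.
$$
Every coupling $\pi$ of $\mu$ and $\nu$ satisfies
$\langle\mu-\nu,f\rangle=\sum_{x,y}\pi(x,y)(f(x)-f(y))$. Hence
\begin{equation}\label{eq:weak}
\tau(\mu,\nu)\ge\|\mu-\nu\|_\tau .
\end{equation}
(Equality holds by Kantorovich duality, which we will not use.) In the
other direction, a coupling that leaves mass $\min\{\mu(z),\nu(z)\}$ in
place at each point $z$ shows that
\begin{equation}\label{eq:cont}
\tau(\mu,\nu)\le\mathrm{diam}(X)\sum_{z\in X}|\mu(z)-\nu(z)|,
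\end{equation}
and that, for $t\ge0$,
\begin{equation}\label{eq:move}
\mu-\nu=t(\delta_x-\delta_y)\quad\Longrightarrow\quad
\tau(\mu,\nu)\le t\,d_X(x,y).
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

Let $k=\lfloor\log_2(n+1)\rfloor$, $m=2^k$ and
$X=\{0,1,\ldots,m-1\}^2$. Then $\Prob=\Prob_X$ is isometrically
contained in $\Prob_{\{0,\ldots,n\}^2}$. After rescaling, an embedding
of distortion $L$ therefore gives a map $F:\Prob\to L_1$ with
\begin{equation}\label{eq:L}
\tau(\mu,\nu)\le\|F(\mu)-F(\nu)\|_1\le L\,\tau(\mu,\nu)
\qquad(\mu,\nu\in\Prob).
\end{equation}
We must show that $L\ge k/16$. The first lemma trades $F$ for linear
maps $\sigma\mapsto\langle\sigma,g_N\rangle$. In it, the simplex
$\Prob$ carries the Lebesgue measure of its affine hull, normalized so
that $\vol(\Prob)=1$.

\begin{lemma}[Linearization]\label{lem:linear}
There are $L$-Lipschitz maps $g_N:X\to L_1(\Prob\times[0,1])$,
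$N=1,2,\ldots$, such that for every $\sigma\in\M$,
$$
\liminf_{N\to\infty}\|\langle\sigma,g_N\rangle\|_1\ge\|\sigma\|_\tau .
$$
\end{lemma}

\begin{proof}
Consider the following polynomial in $p\in\R^X$, with coefficients in
$L_1$:
$$
F_N(p)=\sum_{x_1,\ldots,x_N\in X}p(x_1)\cdots p(x_N)\,
F\left(\frac{\delta_{x_1}+\cdots+\delta_{x_N}}{N}\right).
$$
If $p\in\Prob$ then $F_N(p)=\E F(\widehat p_N)$, where $\widehat p_N$
is the empirical measure of $N$ independent samples from $p$. Thus
$\|F_N(p)-F(p)\|_1\le L\,\E\tau(\widehat p_N,p)\to0$,
by~\eqref{eq:cont} and the law of large numbers.

Let $g_N(x)$ be the partial derivative of $F_N$ in the variable $p(x)$.
It is an $L_1$-valued polynomial, which we view as a function on
$\Prob\times[0,1]$. By symmetry,
$$
g_N(x)(p)=N\sum_{x_2,\ldots,x_N\in X}p(x_2)\cdots p(x_N)\,
F\left(\frac{\delta_x+\delta_{x_2}+\cdots+\delta_{x_N}}{N}\right).
$$
By~\eqref{eq:move} and~\eqref{eq:L}, replacing $x$ by $y$ changes each
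value of $F$ in this sum by at most $L\,d_X(x,y)/N$ in norm. For
$p\in\Prob$ the weights $p(x_2)\cdots p(x_N)$ are nonnegative and add
up to $1$. So $g_N$ is $L$-Lipschitz.

Now fix $\sigma\in\M$, and note that $\langle\sigma,g_N\rangle$ is the
directional derivative $\partial_\sigma F_N$. For $t>0$ let
$\Prob_t=\{p\in\Prob:\ p+t\sigma\in\Prob\}$. By convexity
$\Prob_t+s\sigma\subseteq\Prob$ for $0\le s\le t$, and therefore
$$
\int_{\Prob_t}\|F_N(p+t\sigma)-F_N(p)\|_1\,dp
\le\int_0^t\!\int_{\Prob_t}\|\partial_\sigma F_N(p+s\sigma)\|_1\,dp\,ds
\le t\,\|\langle\sigma,g_N\rangle\|_1 .
$$
As $N\to\infty$, the integrand on the left tends to
$\|F(p+t\sigma)-F(p)\|_1$, which is at least $t\|\sigma\|_\tau$
by~\eqref{eq:L} and~\eqref{eq:weak}. Fatou's lemma gives
$\liminf_N\|\langle\sigma,g_N\rangle\|_1\ge\vol(\Prob_t)\|\sigma\|_\tau$.
Finally, $\vol(\Prob_t)\to1$ as $t\to0$, since every $p\in\Prob$ with
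positive coordinates lies in $\Prob_t$ for all small $t$.
\end{proof}

We next define a random measure $\sigma_r\in\M$ for each of the $k$
scales $r\in R=\{1,2,4,\ldots,m/2\}$. Choose
$a,b\in\{0,\ldots,r-1\}$ uniformly and independently. Consider the
disjoint axis-parallel squares $Q$ of side length $r$ whose lower left
corners are
$$
(u,v)=(a+2ri,\ b+2rj),\qquad i,j\in\left\{0,\ldots,\tfrac{m}{2r}-1\right\}.
$$
Give each square an independent uniform sign $\e_Q\in\{-1,1\}$, and set
$$
\rho_Q=\delta_{(u,v)}-\delta_{(u+r,v)}-\delta_{(u,v+r)}+\delta_{(u+r,v+r)},
\qquad\sigma_r=\sum_Q\e_Q\rho_Q .
$$
The support of $\sigma_r$ consists of the $m^2/r^2$ points of $X$ that
are congruent to $(a,b)$ modulo $r$. These points are $r$-separated;
half of them have mass $1$ and half have mass $-1$. Pairing $\sigma_r$
with the $1$-Lipschitz function
$x\mapsto\mathrm{dist}(x,\{\sigma_r=-1\})$ shows that, for every
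outcome,
\begin{equation}\label{eq:cost}
\|\sigma_r\|_\tau\ge r\cdot\frac{m^2}{2r^2}=\frac{m^2}{2r}.
\end{equation}

Let $\mathcal E$ be the set of edges of the grid, that is, unordered
pairs of points of $X$ at distance $1$. The idea of the second lemma is
that a set with perimeter $\ell$ is detected mainly by the scales
$r\approx\ell$. At smaller scales the signs cancel, and at larger
scales $\sigma_r$ usually gives the set measure zero.

\begin{lemma}[A Sobolev inequality]\label{lem:sobolev}
Every map $g$ from $X$ to an $L_1$ space satisfies
$$
\sum_{r\in R}r\,\E\|\langle\sigma_r,g\rangle\|_1
\le4\sum_{\{x,y\}\in\mathcal E}\|g(x)-g(y)\|_1 .
$$
\end{lemma}

\begin{proof}
It suffices to treat real valued $g$, since the scalar inequality can
be applied pointwise and integrated. For real valued $g$, the level
sets $A_s=\{g>s\}$ satisfy
$$
\langle\sigma_r,g\rangle=\int_\R\sigma_r(A_s)\,ds
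\qquad\text{and}\qquad
|g(x)-g(y)|=\int_\R|\mathbf 1_{A_s}(x)-\mathbf 1_{A_s}(y)|\,ds,
$$
the first identity because $\sigma_r(X)=0$. We may therefore assume
that $g=\mathbf 1_A$ for some $A\subseteq X$. Call an edge {\em cut} if
exactly one of its endpoints is in $A$, and let $\ell$ be the number of
cut edges. We need to show that
$\sum_{r\in R}r\,\E|\sigma_r(A)|\le4\ell$.

Fix $r$. Let $H$ be the number of horizontal cut edges in the rows
congruent to $b$ modulo $r$, and let $V$ be the number of vertical cut
edges in the columns congruent to $a$ modulo $r$. Then $H$ and $V$ are
independent, and each cut edge is counted with probability $1/r$. Hence
$$
\E H+\E V=\frac\ell r\qquad\text{and}\qquad
\E[HV]=\E H\cdot\E V\le\frac{\ell^2}{4r^2}.
$$
Let $h_Q$ and $v_Q$ be the numbers of cut edges on the two horizontal
sides and on the two vertical sides of $Q$, so that $\sum_Qh_Q\le H$
and $\sum_Qv_Q\le V$. Grouping the four corners of $Q$ by rows, or by
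columns, gives $|\rho_Q(A)|\le\min\{2,h_Q,v_Q\}$. In particular,
$\rho_Q(A)^2\le\min\{h_Q+v_Q,\,h_Qv_Q\}$. Averaging first over the
signs, we obtain
$$
\E\left[\sigma_r(A)^2\right]=\E\sum_Q\rho_Q(A)^2
\le\E\min\{H+V,\,HV\}
\le\min\left\{\frac\ell r,\frac{\ell^2}{4r^2}\right\}.
$$
The Cauchy--Schwarz inequality gives $\E|\sigma_r(A)|\le\sqrt{\ell/r}$.
Since $\sigma_r(A)$ is an {\em integer}, we also have
$\E|\sigma_r(A)|\le\E[\sigma_r(A)^2]\le\ell^2/(4r^2)$. It remains to
sum two geometric series:
$$
\sum_{r\in R}r\,\E|\sigma_r(A)|
\le\sum_{\substack{r\in R\\ r\le\ell/2}}\sqrt{\ell r}
+\sum_{\substack{r\in R\\ r>\ell/2}}\frac{\ell^2}{4r}
\le(1+\sqrt2)\,\ell+\ell\le4\ell .
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $\sigma_r$ has finitely many possible values, and
$|\mathcal E|\le2m^2$. Applying~\eqref{eq:cost},
Lemma~\ref{lem:linear} and Lemma~\ref{lem:sobolev}, in this order, we
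get
$$
\frac{km^2}{2}\le\sum_{r\in R}r\,\E\|\sigma_r\|_\tau
\le\liminf_{N\to\infty}\sum_{r\in R}r\,\E\|\langle\sigma_r,g_N\rangle\|_1
\le4L|\mathcal E|\le8Lm^2 .
$$
Thus $L\ge k/16$.
\end{proof}

\section{Discussion and open problems}

\begin{enumerate}
\item The proof of Lemma~\ref{lem:linear} works for every finite metric
space $X$. It can therefore replace Ribe's theorem in other arguments
that test a linear embedding on finitely many measures, such as those
for diamond and Laakso graphs in~\cite{GO26} and for high dimensional
grids in~\cite{GORY26}.

\item Naor and Schechtman also showed that the Euclidean distortion of
$\left(\Prob_{\{0,\ldots,n\}^2},\sqrt\tau\right)$ tends to infinity,
and asked for its rate of growth. Both of our lemmas use the fact that
the target is $L_1$, so they do not answer this question. Can the
measures $\sigma_r$ be used to do so? The corresponding question for
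the planar lamplighter group is answered in~\cite{ACCNNW26}.
\end{enumerate}

\end{document}
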